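\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{\large OPTIMAL SIGNATURE BOUNDS for ROTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\c{a}bkowski, Ishiwata, Przytycki and Yasuhara proved that an orientation-preserving rotation does not change the Tristram-Levine signature. We determine the effect of every oriented rotation. An orientation-reversing rotation of order $n$ changes the signature and the nullity at $\omega$ by amounts whose absolute values add up to at most $n-\gcd(n,4)$. For every even $n$ and every non-real $\omega$ this is, apart from parity, the only restriction. We also determine exactly which pairs of algebraic concordance classes, and which pairs of signature functions, belong to oriented rotant knots. In particular, orientation-preserving rotations preserve the algebraic concordance class. If no condition is put on orientations, the change in the signature of a knot at a non-real $\omega$ is bounded precisely when $n\le 6$.
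\end{abstract}

\section{Introduction}

A \emph{rotation} of order $n$ turns over a tangle with $n$-fold symmetry, the \emph{rotor}, and leaves the rest of a link in place. The operation comes from the theory of electrical networks \cite{BSST}. Anstee, Przytycki and Rolfsen \cite{APR} brought it to knot theory. The symmetry of an oriented rotor may act in two ways:

\noindent (a) it keeps the directions of all strings (an \emph{orientation-preserving} rotor), or

\noindent (b) it reverses all of them (an \emph{orientation-reversing} rotor; here $n$ is even).

Oriented rotations of order at most four preserve the Homflypt polynomial \cite{APR}. In case (a), Traczyk \cite{T} proved invariance of the Conway polynomial for all $n$. D\c{a}bkowski, Ishiwata, Przytycki and Yasuhara \cite{DIPY} extended his method to the Tristram-Levine signature $\sigma_\omega$. They also proved that no rotation changes the Murasugi signature, which corresponds to $\omega=-1$, and they found a rotation of type (b) and order six that changes the Conway polynomial. Piwocki \cite{Pi} studied determinants of rotants under various orientation conventions. To our knowledge, the behavior of $\sigma_\omega$ in case (b) has not been determined.

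In Section 3 we show that in case (b) the signature and the nullity $\eta_\omega$ of rotants $L_1,L_2$ satisfy
\[
|\sigma_\omega(L_1)-\sigma_\omega(L_2)|+|\eta_\omega(L_1)-\eta_\omega(L_2)|\le n-\gcd(n,4)
\]
(Theorem \ref{bound}). In case (a) the same argument strengthens the theorem of \cite{DIPY}: rotant knots are algebraically concordant (Corollary \ref{necessary}). In Section 4 we characterize the pairs of algebraic concordance classes which occur in case (b) (Theorem \ref{classes}). For each $n$ a single rotor produces all of them. In Section 5 we show that, for $\omega\ne\pm1$, every change allowed by the inequality and by parity occurs (Theorem \ref{sharp}). Thus $\sigma_\omega$ is preserved by all orientation-reversing rotations of order $n$ if and only if $n=4$ or $\omega=-1$. We also describe all pairs of signature functions of such rotant knots (Theorem \ref{functions}).

The last section concerns rotors whose symmetry ignores the orientation of the knot. There the change of $\sigma_\omega$, $\omega\neq\pm1$, is bounded for $n\le6$ and unbounded for every $n\ge7$ (Theorem \ref{unoriented}). In that setting we do not determine the best constant for $n\le5$.

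Several ideas are borrowed. We split a Seifert surface along the boundary of the tangle, as Kirk and Livingston \cite{KL} did for mutation. Replacing the rotor by a matrix indexed by its terminals is the idea behind the rotor argument of \cite{BSST}. Lemma \ref{purity} is a version of the purity argument of Colliot-Th\'el\`ene and Sansuc \cite{CS}. The inequality in Theorem \ref{functions} is Livingston's lower bound for the rank of a Witt class, which he showed to be exact modulo torsion \cite{Liv}.

\section{Definitions and Seifert forms of rotors}

Let $n\ge3$, let $B=D^2\times[-1,1]$, and let $\phi$ be the rotation of $B$ by $2\pi/n$ about the vertical axis. On the equator $\partial D^2\times\{0\}$ fix disjoint arcs $J_i=\phi^i(J_0)$, $i\in\Z_n$, with union $J$. Let $d$ be the half-turn of $B$ about the horizontal axis through the midpoint of $J_0$, so that $d(J_i)=J_{-i}$. The maps $\phi^kd$ are the \emph{flypes}.

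An \emph{$n$-rotor} is a tangle $R\subset B$ with endpoints $\partial J$ and with a $\phi$-invariant diagram. Closed components are allowed. If $L_1=R\cup S$ is a link, then $S$ is the \emph{stator} and $L_2=d(R)\cup S$ is the \emph{rotant} of $L_1$. The rotor of an oriented link is \emph{oriented} if $\phi(R)=R$ or $\phi(R)=-R$ as oriented tangles; these are cases (a) and (b). Passing to the complementary arcs of the equator if necessary, we then assume that each $J_i$ joins an input to an output. Thus $d$ exchanges inputs with outputs, and the oriented rotant is $L_2=-d(R)\cup S$. Throughout the paper
\[
N=0\ \text{ in case (a)},\qquad N=n-\gcd(n,4)\ \text{ in case (b)}.
\]

\begin{lemma}\label{surface}
Let $R$ be an oriented rotor. There are connected oriented surfaces $F$ in $B$ and $F_S$ in the complementary ball, both meeting $\partial B$ in $J$, such that $\Sigma_1=F\cup F_S$ and $\Sigma_2=-d(F)\cup F_S$ are Seifert surfaces of $L_1$ and $L_2$. Moreover, $\phi(F)=F$ in case {\rm(a)} and $\phi(F)=-F$ in case {\rm(b)}.
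\end{lemma}

\begin{proof}
The diagram of the link $R\cup J$ misses the center of $D^2$, so it covers a diagram in the quotient annulus. By Reidemeister moves we make the quotient diagram connected and make it contain a loop going once around the annulus. Then the diagram of $R\cup J$ is connected and invariant. Apply Seifert's algorithm to it, putting each disk at a height proportional to the number of Seifert circles around it. This gives $F$. The circles meeting $J$ are outermost, so $F$ is horizontal near $J$. For $F_S$, do the same with a connected diagram of $S\cup J$ in the complementary disk of the projection sphere.
\end{proof}

Put $\cR=H_1(F,J;\Q)$ and $\cS=H_1(F_S,J;\Q)$. For a class $x$ in either space, let $\partial x\in\Q^n$ record how many times $x$ passes through each $J_i$ in the direction into $B$. Both maps $\partial$ have image $M=\{z\in\Q^n:\sum z_i=0\}$. Let $(\rho z)_i=z_{-i}$. Using $d$ to identify $H_1(d(F),J;\Q)$ with $\cR$, we have
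\[
H_1(\Sigma_1;\Q)=\{(x,y)\in\cR\oplus\cS:\partial x=\partial y\},\qquad
H_1(\Sigma_2;\Q)=\{(x,y):\rho\,\partial x=\partial y\}.
\]

\begin{lemma}\label{split}
There are bilinear forms $v$ on $\cR$ and $v_S$ on $\cS$ such that the Seifert forms of $\Sigma_1$ and $\Sigma_2$ are the restrictions of $v\oplus v_S$ and $v^T\oplus v_S$. We have $\phi^*v=v$ in case {\rm(a)} and $\phi^*v=v^T$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Mark two interior points on each $J_i$, so that the marked set is invariant under $\phi$ and $d$. Call them first and second in the counterclockwise order. Represent $x,x'\in\cR$ by chains ending at first and at second points, respectively. Let $v_1(x,x')$ be half the sum of the signs of the crossings between the positive push-off $x^+$ and $x'$. Define $v_2$ with first and second points exchanged, and make the same definitions in the stator.

For closed cycles the counts in the rotor and in the stator add up to the linking number. Closing up $x,x'$ by fixed chains in $F_S$, we see that $v_1$ and $v_2$ depend only on homology classes; likewise in the stator. Put $v=(v_1+v_2)/2$, and define $v_S$ similarly. The maps $\phi$ and $d$ preserve signs of crossings, so they carry the form $v$ of $F$ to those of $\phi(F)$ and $d(F)$. Reversing the orientation of the surface transposes $v$, because the pair $(x^-,x')$ can be pushed to $(x,x'^+)$. The lemma follows.
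\end{proof}

We give $\Q(t)$ the involution $\bar t=t^{-1}$ and write
\[
\tau=1-t,\qquad s=\tau^{-1},\qquad \delta=t-t^{-1},\qquad u=\tau\bar\tau=2-t-t^{-1}.
\]
Then $s+\bar s=1$, $\bar s=-ts$, $\bar\tau-\tau=\delta$ and $\delta^2=u(u-4)$. A star on a matrix denotes the conjugate transpose, and a matrix $H$ defines the form $H(x,y)=x^*Hy$. To a Seifert matrix $V$ of a connected surface we assign the Hermitian matrix
\[
H_V=\bar sV+sV^T=u^{-1}\big((1-t)V+(1-t^{-1})V^T\big).
\]
For $|\omega|=1$, $\omega\ne1$, the signature and the nullity of $H_V(\omega)$ are the Tristram-Levine invariants $\sigma_\omega$ and $\eta_\omega$ of the boundary \cite{Le,Tr}. We put $\sigma_1=0$.

A form is \emph{metabolic} if it vanishes on a subspace of half the dimension. For a knot $K$ the matrix $H_V$ is nonsingular and defines a class $w(K)$ in the Witt group of Hermitian forms over $\Q(t)$. The \emph{rank} of a Witt class is the least size of a matrix representing it \cite{Liv}. Let $w_{-1}(K)$ be the class of $V+V^T$ in the Witt group of $\Q$. Two knots with Seifert matrices $V,V'$ are \emph{algebraically concordant} if $V\oplus-V'$ is metabolic \cite{Le}. The next fact is known (cf.\ \cite{Li2}); we include a short proof.

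\begin{lemma}\label{inject}
Knots $K,K'$ are algebraically concordant if and only if $w(K)=w(K')$.
\end{lemma}

\begin{proof}
If $V$ is metabolic, so is $H=H_V$. Conversely, let $H$ be metabolic of size $2g$, and let $I=V-V^T$ be invertible. We have $H=V-sI$. Over $\Q[s]$ this matrix is congruent to $\left(\begin{smallmatrix}0&Z\\Z^*&*\end{smallmatrix}\right)$, where $\det Z$ has degree $g$. The second half of the coordinates gives a $g$-dimensional subspace of $\operatorname{coker}H$ on which $y^*H^{-1}y'\in\Q[s]$. Each element of $\operatorname{coker}H$ has a unique representative in $\Q^{2g}$. Since $H^{-1}=-\sum_{k\ge0}s^{-k-1}(I^{-1}V)^kI^{-1}$, such representatives $y,y'$ of our subspace satisfy $(I^{-1}y)^TV(I^{-1}y')=0$. So $V$ is metabolic.
\end{proof}

\section{Oriented rotation and the change of signature}

We write $\Delta\sigma_\omega=\sigma_\omega(L_2)-\sigma_\omega(L_1)$ and $\Delta\eta_\omega=\eta_\omega(L_2)-\eta_\omega(L_1)$.

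\begin{theorem}\label{bound}
Let $L_1,L_2$ be oriented $n$-rotants, and let $|\omega|=1$, $\omega\ne1$. Then
\[
|\Delta\sigma_\omega|+|\Delta\eta_\omega|\le N\qquad\text{and}\qquad\Delta\sigma_\omega\equiv\Delta\eta_\omega\pmod2 .
\]
Both differences vanish for $\omega=-1$.
\end{theorem}

We deduce this from a statement over an arbitrary field $k$ of characteristic zero with an involution. Let $g$ be a Hermitian form on $\cS\otimes k$. Let $h$ be a Hermitian form on $\cR\otimes k$, and let $\bar h$ be the form with the conjugate matrix in a rational basis. Assume that $\phi^*h=h$ in case (a) and $\phi^*h=\bar h$ in case (b). Let $\theta_1$ be the restriction of $h\oplus g$ to $H_1(\Sigma_1;k)$, and $\theta_2$ that of $\bar h\oplus g$ to $H_1(\Sigma_2;k)$. These spaces have the same dimension $b$.

\begin{theorem}\label{isotropic}
The form $\theta_1\oplus-\theta_2$ vanishes on a subspace of dimension $b-N/2$. If the involution of $k$ is trivial, it vanishes on a subspace of dimension $b$.
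\end{theorem}

\begin{proof}
Suppose first that the restriction $h_0$ of $h$ to $\ker\partial$ is nonsingular. Then $\partial$ identifies the orthogonal complement of $\ker\partial$ with $M\otimes k$, and $h$ induces a Hermitian form $Q$ on this space. Put $Q'=\rho^*\bar Q$. On $(\ker\partial\oplus\cS)\otimes k$ we get
\begin{equation}\label{schur}
\theta_1\cong h_0\oplus(g+\partial^*Q),\qquad \theta_2\cong \bar h_0\oplus(g+\partial^*Q').
\end{equation}
We have $\bar h_0\cong h_0$, since a Hermitian form can be diagonalized. So it suffices to show that $D=Q'-Q$ vanishes on a subspace of $M\otimes k$ of codimension at most $N/2$, and that $D=0$ if the involution is trivial. Indeed, $\theta_1$ and $\theta_2$ then have isometric subspaces of that codimension, and we take the graph of an isometry.

Extend $Q$ to $k^n$ by putting $(1,\dots,1)$ in its radical. The resulting matrix has zero row sums, and $Q'_{ij}=Q_{-j,-i}$. In case (a), $Q_{i+1,j+1}=Q_{ij}$. Shifting both indices by $i+j$ gives $Q'=Q$.

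In case (b), $Q_{i+1,j+1}=\bar Q_{ij}$, and the same shift gives
\[
D_{ij}=0\ \text{ for $i+j$ even},\qquad D_{ij}=\bar Q_{ij}-Q_{ij}\ \text{ for $i+j$ odd}.
\]
This settles the case of a trivial involution. In general, put $a_l=D_{0l}$ for odd $l\in\Z_n$. Then $D_{i,i+l}=a_l$ for even $i$, and $\sum a_l=0$. Also $Q_{0,-l}=\bar Q_{l0}=Q_{0l}$, so $a_{-l}=a_l$. Consider
\[
W=\{z\in k^n: z_{j+4}=z_j\text{ for all odd }j\}.
\]
Its codimension is $n/2-\gcd(n,4)/2=N/2$. If $i$ is even and $l$ is odd, the integers $i+l$ and $i-l$ are odd and distinct modulo $4$. So for $z\in W$ and even $i$,
\[
(Dz)_i=\tfrac12\sum_{l}a_l(z_{i+l}+z_{i-l})=\tfrac12(z_1+z_3)\sum_l a_l=0 .
\]
Every nonzero entry of $D$ has exactly one even index. Hence for $z,z'\in W$,
\[
D(z,z')=\sum_{i\text{ even}}\Big(\bar z_i\,(Dz')_i+\overline{(Dz)_i}\,z'_i\Big)=0,
\]
and $W\cap(M\otimes k)$ is the required subspace.

If $h_0$ is singular, choose a positive definite $\phi$-invariant symmetric form $P$ on $\cR$. The argument above applies to $h+\lambda P$ over $k(\lambda)$, where $\bar\lambda=\lambda$. The subspace it gives meets $k[\lambda]^{2b}$ in a direct summand of the same rank. Now put $\lambda=0$.
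\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $P$ be as above, and let $P_S$ be a positive definite symmetric form on $\cS$. Take $k=\C$, $t=\omega$ and
\[
h=\bar sv+sv^T+\lambda P,\qquad g=\bar sv_S+sv_S^T+\lambda P_S,
\]
where $\lambda\ne0$ is real and small. By Lemma \ref{split}, $\theta_i$ is nonsingular with signature $\sigma_\omega(L_i)+\operatorname{sign}(\lambda)\eta_\omega(L_i)$. Theorem \ref{isotropic} gives $|\Delta\sigma_\omega\pm\Delta\eta_\omega|\le N$ for both signs. Both signatures have the parity of $b$, which gives the congruence. For $\omega=-1$ we have $s=1/2$, and we take $k=\R$.
\end{proof}

Now use the same forms with $\lambda=0$, over $\Q(t)$ and, with $s=1/2$, over $\Q$. For knots the forms $\theta_i$ are then nonsingular. Theorem \ref{isotropic} and Lemma \ref{inject} yield the following.

\begin{corollary}\label{necessary}
If knots $K_1,K_2$ are oriented $n$-rotants, then $w(K_1)-w(K_2)$ has rank at most $N$, and $w_{-1}(K_1)=w_{-1}(K_2)$. If the rotor is orientation-preserving, or if $n=4$, then $K_1$ and $K_2$ are algebraically concordant. \qed
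\end{corollary}

\section{Orientation-reversing rotation and algebraic concordance}

In this section and the next one, $n=2m$ is even and $N=n-\gcd(n,4)$. We prove the converse of Corollary \ref{necessary}.

\begin{theorem}\label{classes}
Let $K,K'$ be knots. There are orientation-reversing $n$-rotant knots $K_1,K_2$, algebraically concordant to $K,K'$ respectively, if and only if $w(K)-w(K')$ has rank at most $N$ and $w_{-1}(K)=w_{-1}(K')$.
\end{theorem}

For $n=4$ we can take $K_1=K_2=K$ with a crossingless rotor. So assume $n\ge6$, that is, $N\ge4$. We work over the ring
\[
\Lambda=\{\alpha/\beta:\ \alpha,\beta\in\Z[t],\ \beta(1)=1\}.
\]
It is a regular factorial domain of dimension two, stable under the involution. The element $\tau$ lies in its Jacobson radical and $\Lambda/\tau\Lambda=\Z$. Therefore finitely generated projective $\Lambda$-modules are free. A square matrix over $\Lambda$ is \emph{unimodular} if it is invertible over $\Lambda$; equivalently, if its value at $t=1$ is invertible over $\Z$. A vector over $\Lambda$ is \emph{primitive} if its value at $t=1$ is a primitive integer vector. Theorem \ref{classes} will be derived from the following result.

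\begin{theorem}\label{realize}
For every even $n\ge6$ there is an orientation-reversing $n$-rotor $R_n$ with the following property. For each unimodular skew-Hermitian $N\times N$ matrix $\Xi$ over $\Lambda$ there is a stator $S$ such that $K_1=R_n\cup S$ and its rotant $K_2$ are knots, and $w(K_1)-w(K_2)=[\delta^{-1}\Xi]$.
\end{theorem}

\subsection*{Attaching bands}

Let $\Sigma$ be a connected Seifert surface with Seifert matrix $V$. Let $U$ be a ball whose interior meets $\partial\Sigma$, with $U-\Sigma$ connected. Let $V_0$ be an integer matrix such that $V_0-V_0^T$ has torsion-free cokernel. Let $C$ be an integer matrix whose columns, as functionals on $H_1(\Sigma)$, are linking numbers with cycles in $U-\Sigma$. Then bands can be attached to $\Sigma$ inside $U$ so that the Seifert matrix becomes
\[
\begin{pmatrix}V&C\\C^T&V_0\end{pmatrix}.
\]
Indeed, after a change of basis $V_0-V_0^T$ is the intersection matrix of a disk with bands. Form the boundary connected sum with a small copy of this surface, and lead its bands along the given cycles. Then obtain the block $V_0$ by full twists in the new bands and crossing changes between them.

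If $\det(V_0-V_0^T)=\pm1$, the number of boundary components does not change. Wherever $H_{V_0}$ is nonsingular, the new Hermitian matrix is congruent to
\begin{equation}\label{attach}
H_{V_0}\oplus\big(H_V-CH_{V_0}^{-1}C^T\big).
\end{equation}

\begin{lemma}\label{stator}
Let $A$ be a matrix of a form on $H_1(F_S,J;\Z)\otimes\Q(t)$, in an integral basis. Suppose that its entries are written as $\tau\alpha/\beta$, with $\alpha,\beta\in\Z[t]$ and $\beta(1)\in\{0,1\}$. Then bands can be attached to $F_S$, outside $B$, so that $-CH_{V_0}^{-1}C^T=A+A^*$. The matrix $H_{V_0}$ is nonsingular and metabolic over $\Q(t)$, and also at each $\omega\ne1$ at which no $\beta$ vanishes. If $\beta(1)=1$ for all entries, the number of boundary components does not change.
\end{lemma}

\begin{proof}
The surface $F_S$ is a thickened graph. So each integer functional on $H_1(F_S,J;\Z)$ is the linking number with a combination of meridians of its edges. Taking block sums, we may assume that $A=\tau(\alpha/\beta)\,\ell\ell'^T$ for two such functionals $\ell,\ell'$.

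Choose $r$ greater than the degrees of $\alpha$ and $\beta$, and let $e_0,\dots,e_{r-1}$ be the standard basis of $\Z^r$. Let $Z=Z_0-tZ_1$, with $Z_0,Z_1$ integral, be the $r\times r$ matrix whose rows are $e_j-te_{j-1}$ for $1\le j<r$, followed by the coefficient vector of $\beta$. Then $Z(1,t,\dots,t^{r-1})^T=\beta e_{r-1}$ and $\det Z=\pm\beta$. If $a$ is the coefficient vector of $\alpha$, then $a^TZ^{-1}e_{r-1}=\alpha/\beta$. Take
\[
V_0=\begin{pmatrix}0&Z_1\\Z_0^T&0\end{pmatrix},\qquad
C=\big(\,\ell'e_{r-1}^T,\ -\ell a^T\,\big),\qquad\text{so that}\quad
H_{V_0}=\begin{pmatrix}0&sZ\\(sZ)^*&0\end{pmatrix}.
\]
This gives $-CH_{V_0}^{-1}C^T=A+A^*$. The cokernel of $V_0-V_0^T$ is the sum of two copies of $\operatorname{coker}Z(1)\cong\Z/\beta(1)$. It is torsion-free, and it is zero if $\beta(1)=1$.
\end{proof}

\subsection*{The rotor $R_n$}

Take an annulus in $B$ whose core $\gamma$ is a horizontal circle centered at the center of $B$. Let it be horizontal opposite each $J_i$, with one right-handed half-twist between any two consecutive horizontal parts. Join the $i$th horizontal part to $J_i$ by a flat radial band, the $i$th \emph{leg}. The resulting surface $F^0$ is orientable, and $\phi(F^0)=d(F^0)=-F^0$. Choose a connected surface $F_S$ such that $\Sigma^0=F^0\cup F_S$ is a Seifert surface of a knot. This is possible because all boundary components pass through the stator, where they can be joined by bands.

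Let $V$ be the Seifert form on $G=H_1(\Sigma^0;\Z)$. Let $\xi_i(y)$ be the number of times $y\in G$ enters $B$ through $J_i$; it is the linking number of $y$ with a meridian of the $i$th leg. The map $\xi=(\xi_i)$ sends $G$ onto $M\cap\Z^n$, and $G/\Z\gamma=H_1(F_S,J;\Z)$. The annulus has $m$ full twists, and $\gamma$ separates the even legs from the odd ones in $F^0$. Hence
\begin{equation}\label{core}
V(\gamma,\gamma)=\pm m,\qquad V(y,\gamma)-V(\gamma,y)=\pm\sum_{i\text{ even}}\xi_i(y).
\end{equation}

Choose a ball $U$ inside $B$ that meets $F^0$ only in short pieces of legs $0$ and $1$, at different distances from the center, so that the balls $\phi^i(U)$ are disjoint. Attach two bands in $U$, with $V_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $C=(\xi_0,\xi_1)$. Attach their images under all $\phi^i$ as well. We obtain a surface $F$ with $\phi(F)=-F$, and we define $R_n$ by $\partial F=R_n\cup J$.

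The bands in $\phi^i(U)$ have Seifert matrix $V_0$ for even $i$ and $V_0^T$ for odd $i$. Put $\tau_i=\tau$ for even $i$ and $\tau_i=\bar\tau$ for odd $i$. For $F\cup F_S$ the second summand in \eqref{attach} is
\[
H=H_V-\sum_i\big(\bar\tau_i\,\xi_i\xi_{i+1}^T+\tau_i\,\xi_{i+1}\xi_i^T\big).
\]
The surface $-d(F)\cup F_S$ also contains $\Sigma^0$. Its $i$th pair of bands has the transposed Seifert matrix and has $C=(\xi_{-i},\xi_{-i-1})$. After reindexing, we get the same formula with $\tau_i$ and $\bar\tau_i$ exchanged, that is,
\[
H+\delta\sum_i(-1)^i\big(\xi_i\xi_{i+1}^T-\xi_{i+1}\xi_i^T\big).
\]
Parametrize $M\cap\Z^n$ by $\xi_i=z_i-z_{i-1}$, with $z\in\Z^n$. The skew-symmetric form given by the last sum becomes
\[
\sum_i(-1)^iz_i(z'_{i+2}-z'_{i-2}).
\]
Its radical consists of the $4$-periodic vectors, and the cokernel of its matrix is free of rank $\gcd(n,4)$. So on $G$ it equals $p^TEp$, where $p:G\to\Z^N$ is onto and $E$ is an integral unimodular skew-symmetric matrix.

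Now apply Lemma \ref{stator}, and regard $Y=A+A^*$ as a form on $G\otimes\Q(t)$ with $\gamma$ in its radical. We obtain rotants $L_1,L_2$ with rotor $R_n$. Up to congruence and nonsingular metabolic summands, their Hermitian matrices are
\begin{equation}\label{pair}
H+Y\qquad\text{and}\qquad H+Y+\delta\,p^TEp .
\end{equation}
This holds over $\Q(t)$, and at each $\omega\ne1$ at which the denominators of $A$ do not vanish.

\subsection*{Two lemmas on forms over $\Lambda$}

The condition $Y\gamma=0$ will impose a congruence modulo a power of $m$. The next lemma allows us to meet it.

\begin{lemma}\label{approx}
Let $\Xi,\Xi_0$ be unimodular skew-Hermitian matrices over $\Lambda$ of size $N\ge4$. Let $e_0\in\Lambda^N$ be primitive, and let $c$ be a positive integer. Then $\Xi$ is congruent over $\Lambda$ to $\Xi_0+\delta u^2T$, where $T$ is Hermitian over $\Lambda$ and $e_0^*T\equiv0\pmod c$.
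\end{lemma}

\begin{proof}
Let $\Lambda^+\subset\Q(u)$ be the fixed ring of the involution, so that $\Lambda=\Lambda^+\oplus t\Lambda^+$. Elements $a\in\Lambda$ with $\bar a=-a$ lie in $\delta\Lambda^+$. Hence $q(x)=\Xi(x,x)/\delta$ is a quadratic form in $2N$ variables over $\Lambda^+$. Define $q_0$ from $\Xi_0$ in the same way. For a primitive $e$ there is $f$ with $\Xi(e,f)=1$, and then
\begin{equation}\label{q}
q(e+af)=q(e)+(a-\bar a)/\delta+a\bar a\,q(f).
\end{equation}
With $a=\tau q(e)$ we get a vector $e'\equiv e\pmod\tau$ such that $q(e')=u\,q(e)^2q(f)$. We call this \emph{improving} $e$.

\emph{Step 1. There is a primitive $x$ with $q(x)\equiv0\pmod{cu^2}$.} Let $l$ be a prime dividing $c$. Every quadratic form in more than four variables over $\F_l(u)$ has a nontrivial zero \cite{La}. So the reduction of $q$ has a nontrivial zero in $\F_l(t)^N$. Since $q(ax)=a\bar aq(x)$, we may scale it to a polynomial vector which is nonzero at $t=1$. By the Chinese remainder theorem there is $x\in\Z[t]^N$ such that $q(x)\equiv0$ and $x(1)\not\equiv0$ modulo every prime $l\mid c$. As $N\ge2$, adding a suitable vector of $c\Z^N$ makes $x$ primitive. Now improve $x$ repeatedly.

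\emph{Step 2. There is a primitive $e$ with $q(e)\equiv q_0(e_0)\pmod{cu^2}$.} Choose $y$ with $\Xi(y,x)=1$, and put $e=y+t\,(q_0(e_0)-q(y))\,x$. The congruence follows from \eqref{q}. The vector $e$ is primitive because $\Xi(e,x)\equiv1\pmod\tau$.

\emph{Step 3.} Choose $f$ with $\Xi(e,f)=1$. Improve $f$ twice and rescale it by a unit, so that $\Xi(e,f)=1$ and $q(f)\equiv0\pmod{u^2}$. The form is unimodular on the span of $e,f$. The orthogonal complement is therefore free and unimodular. Repeat the procedure there, each time starting from a primitive vector which has been improved twice. We obtain a basis beginning with $e$, whose Gram matrix has first row $(\delta q(e),1,0,\dots,0)$ and equals
\[
\begin{pmatrix}\delta q(e)&1\\-1&0\end{pmatrix}\oplus
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus\dots\oplus
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\pmod{\delta u^2}.
\]
Do the same for $\Xi_0$, beginning with $e_0$. The two Gram matrices agree modulo $\delta u^2$, and their first rows agree modulo $c\delta u^2$. The automorphism of $\Lambda^N$ taking the second basis to the first is the required congruence.
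\end{proof}

\begin{lemma}[cf.\ \cite{CS}]\label{purity}
Let $\Xi$ be a unimodular skew-Hermitian matrix over $\Lambda$ with a nonzero isotropic vector. Then $\Xi$ is congruent over $\Q(t)$ to $\Xi'\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, where $\Xi'$ is unimodular over $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Xi$ have size $k$, and let $x\in\Lambda^k$ be an isotropic vector whose coordinates have no common prime factor. We need a unimodular lattice in the $\Q(t)$-space $x^\perp/x$. Let $\Gamma$ be the image of $\Lambda^k\cap x^\perp$ in this space, and let $\Gamma^\#$ be its dual with respect to the form. The dual of a finitely generated module is a second syzygy, and $\Lambda$ has global dimension two. So $\Gamma^\#$ is projective, hence free. Let $\Xi'$ be its Gram matrix.

For a prime element $a$ of $\Lambda$, let $O$ be the localization at the complement of $a\Lambda\cup\bar a\Lambda$. It is a principal ideal domain with involution, and the coordinates of $x$ generate its unit ideal. So $\Xi(x,y)=1$ for some $y\in O^k$. The orthogonal complement of $x,y$ in $O^k$ is unimodular and maps isometrically onto $O\Gamma$. Thus $O\Gamma^\#=O\Gamma$, and both $\Xi'$ and its inverse have entries in $O$. The intersection of all these rings $O$ is $\Lambda$.
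\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{realize}]
The matrix $\tau H$ is unimodular over $\Lambda$, because its value at $t=1$ is $V^T-V$. Consider the row vector $r=\tau\gamma^TH$. Since $\xi(\gamma)=0$, for $y\in G$ we have
\[
ry=V(y,\gamma)-V(\gamma,y)+\tau V(\gamma,y).
\]
We need two consequences of \eqref{core}.

First, choose $y\in G$ with $\xi_i(y)=(-1)^i$, and put $\kappa=V(\gamma,\gamma)y-V(\gamma,y)\gamma$. Then $p\kappa=0$ and $V(\gamma,\kappa)=0$, so $r\kappa=\pm m^2$.

Second, choose $y',y''\in G$ with $\xi(y')=(1,-1,0,\dots,0)$ and $\xi(y'')=(0,0,1,-1,0,\dots,0)$. As $n\ge6$, we have $E(py',py'')=1$, so $py'$ is primitive. Choose a right inverse $\iota:\Z^N\to G$ of $p$ with $\iota py'=y'$. Since $ry'\equiv\pm1\pmod\tau$, the vector $e_0=(r\iota)^*$ is primitive.

The matrix $\Xi_0=E^{-1}+\delta\,pH^{-1}p^T$ is skew-Hermitian and unimodular over $\Lambda$. By Lemma \ref{approx} with $c=m^4$, we may assume that
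\[
\Xi=\Xi_0+\delta u^2T,\qquad r\iota\,T\equiv0\pmod{m^4}.
\]
Put
\[
\iota'=\iota-\frac{\kappa\,(r\iota)}{r\kappa},\qquad Z=u^2\,\iota'\,T\,\iota'^* .
\]
By the congruence, $Z$ has entries in $u^2\Lambda=\tau^4\Lambda$. From $r\iota'=0$ and $p\iota'=1$ we get $rZ=0$ and $pZp^T=u^2T$.

Let $H'=(H^{-1}+Z)^{-1}$. The matrix $\tau H'$ is unimodular over $\Lambda$. Hence the Hermitian matrix $Y=H'-H=-HZH'$ has entries in $\tau^2\Lambda$. Also $\gamma^TY=0$, so $Y$ comes from $H_1(F_S,J;\Z)$. Apply Lemma \ref{stator} with $A=sY$, for which $A+A^*=Y$. By \eqref{pair} we obtain rotant knots with
\[
w(K_1)=[H'],\qquad w(K_2)=[H'+\delta\,p^TEp].
\]
Splitting off each of the two diagonal blocks of $\left(\begin{smallmatrix}H'&p^T\\p&-(\delta E)^{-1}\end{smallmatrix}\right)$ in turn gives
\[
(H'+\delta\,p^TEp)\oplus-(\delta E)^{-1}\ \cong\ H'\oplus-\big((\delta E)^{-1}+pH'^{-1}p^T\big).
\]
The form $(\delta E)^{-1}$ is metabolic, and $(\delta E)^{-1}+pH'^{-1}p^T=\delta^{-1}\Xi_0+u^2T=\delta^{-1}\Xi$. So $w(K_1)-w(K_2)=[\delta^{-1}\Xi]$.
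\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
The conditions are necessary by Corollary \ref{necessary}. Assume that they hold, and let $V$ now be a $2g\times2g$ Seifert matrix of $K\,\#-K'$. Since $w_{-1}(K)=w_{-1}(K')$, we can choose the integral basis so that the upper left $g\times g$ block of $V+V^T$ is zero. The same block of $tV-V^T$ is then divisible by $1+t$. In the form
\[
\delta H_V=(1+t^{-1})(tV-V^T)
\]
divide the first $g$ basis vectors by $1+t$. The new matrix has entries in $\Lambda$ and determinant $t^{-g}\det(tV-V^T)$, so it is unimodular.

Repeated use of Lemma \ref{purity} gives an anisotropic unimodular matrix $\Xi$ with $[\delta^{-1}\Xi]=w(K)-w(K')$. Its size is even and equals the rank of this class. Adding blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we make the size $N$. Theorem \ref{realize} gives rotants with $w(K_1)-w(K_2)=w(K)-w(K')$. Tie the knot $K\,\#-K_1$ into their common stator. The new rotants have classes $w(K)$ and $w(K')$, and Lemma \ref{inject} completes the proof.
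\end{proof}

\section{Signatures of orientation-reversing rotants}

We first show that Theorem \ref{bound} cannot be improved for any $n$ and $\omega$.

\begin{theorem}\label{sharp}
Let $n\ge4$ be even, and let $|\omega|=1$, $\omega\ne\pm1$. Let $a,b$ be integers with $a\equiv b\pmod2$ and $|a|+|b|\le N$. Then there are orientation-reversing $n$-rotants with $\Delta\sigma_\omega=a$ and $\Delta\eta_\omega=b$. If $b=0$, they can be chosen to be knots.
\end{theorem}

\begin{proof}
We may assume $n\ge6$. Evaluate \eqref{pair} at $\omega$. Since $H(\gamma,\gamma)=\pm m\ne0$, we can split off $\gamma$. This leaves forms $H''+Y$ and $H''+Y+D$ on $(G/\Z\gamma)\otimes\Q(\omega)$, where $H''$ is fixed and $D=(\omega-\bar\omega)p^TEp$. The nonsingular part of $D$ is metabolic of rank $N$. So in some basis $D$ is diagonal, with $N/2$ entries $1$, with $N/2$ entries $-1$, and with zeros elsewhere.

Every element of $\Q(\omega)$ is the value of a fraction $\tau\alpha/\beta$ with $\beta(\omega)\ne0$. Multiplying $\alpha$ and $\beta$ by $\tau$ makes $\beta(1)=0$. By Lemma \ref{stator}, therefore, $H''+Y$ can be any Hermitian form over $\Q(\omega)$. Take it diagonal in our basis, with entries $1$ opposite the zeros of $D$. Opposite an entry $\epsilon=\pm1$ of $D$, the entries $\epsilon$, $0$, $-\epsilon/2$, $-\epsilon$ contribute
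\[
(0,0),\qquad(\epsilon,-1),\qquad(2\epsilon,0),\qquad(\epsilon,1)
\]
to $(\Delta\sigma_\omega,\Delta\eta_\omega)$, respectively. A pair of entries $1,-1$ of $D$ can thus contribute any of $(0,0)$, $(\pm2,0)$, $(0,\pm2)$, $(\pm1,\pm1)$. The vector $(a,b)$ is a sum of $N/2$ of these.

If $b=0$, we need only the entries $\epsilon$ and $-\epsilon/2$. Both forms are then nonsingular, so it suffices to approximate $Y$. The values at $\omega$ of the fractions $\alpha/\beta$ with $\beta(1)=1$ and $\beta(\omega)\ne0$ form a ring. This ring contains $\Z+\Z\omega$ and the number $1/(1+|1-\omega|^2)\in(0,1)$, so it is dense in $\C$. With such denominators, Lemma \ref{stator} produces knots.
\end{proof}

Next we let $\omega$ vary. For knots $K,K'$, let $f(\omega)$ be the average of the two one-sided limits of $\sigma(K)-\sigma(K')$ at $\omega$. Let $j(\omega)$ be half the jump of this function at $\omega$, in the counterclockwise direction.

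\begin{theorem}\label{functions}
Let $n\ge4$ be even. The following conditions on knots $K,K'$ are equivalent.
\begin{enumerate}
\item[\rm(i)] There are orientation-reversing $n$-rotant knots whose signature functions agree with those of $K$ and $K'$ outside a finite set.
\item[\rm(ii)] We have $f(-1)=0$, and $|f(\omega)|+|j(\omega')|\le N$ whenever $\omega,\omega'$ are Galois conjugate algebraic numbers on the unit circle.
\end{enumerate}
\end{theorem}

\begin{proof}
Parametrize the upper half of the circle by $u\in[0,4]$. Conjugate points correspond to roots of one irreducible polynomial $q(u)$. Represent $w(K)-w(K')$ by a diagonal matrix of least size, with square-free entries in $\Q[u]$. Write it as $X'\oplus qX''$, where the entries of $X'$ and $X''$ are prime to $q$. At each root of $q$ in $(0,4)$,
\begin{equation}\label{liv}
f=\operatorname{sign}X',\qquad j=\pm\operatorname{sign}X'' .
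\end{equation}
This is the argument of \cite{Liv}. Applied to the rotants in (i), together with Corollary \ref{necessary}, it gives (ii). Since the total size is even, it also shows that the values of $f$ and $j$ at all roots of $q$ in $(0,4)$ have one and the same parity.

Assume (ii). The case $n=4$ is trivial, so let $n\ge6$. Let $q$ run over the irreducible polynomials having a root in $(0,4)$ at which $j\ne0$. They divide the product of the Alexander polynomials, so we may take $q\in\Z[u]$ and $q(0)=1$. Let $k_q$ be the maximum of $|j|$ at the roots of $q$ in $(0,4)$. Start with the diagonal matrix $X$ with entries
\[
a_i=(-1)^i\prod_{k_q\ge i}q,\qquad i=1,\dots,N .
\]
We go through the roots of these polynomials in $(0,4)$ from left to right, and modify $X$ so that its signature equals $f$ outside a finite set. Both are zero to the left of the first root.

Suppose that they agree to the left of a root $u_0$ of $q$. By (ii) and the parity statement, there are signs $\epsilon_i$ with
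\[
\sum_{i\le k_q}\epsilon_i=-j(u_0),\qquad\sum_{i>k_q}\epsilon_i=f(u_0).
\]
The signs of the $a_i$ just to the left of $u_0$ have the same total, $f(u_0)-j(u_0)$. So they can be turned into the $\epsilon_i$ by exchanges of two opposite signs. To make one exchange, choose a rational $r\in(0,u_0)$ such that no $a_i$ vanishes on $[r,u_0)$, and multiply the two entries by
\begin{equation}\label{step}
1+l\,u(r-u),
\end{equation}
where $l$ is a large positive integer with $lr\in\Z$. This polynomial has exactly one positive root, which is simple and lies in $(r,u_0)$. The signature to the left of $u_0$ is therefore unaffected. At $u_0$ the first $k_q$ entries change sign, and the signature becomes $f(u_0)+j(u_0)$. It agrees with $f$ up to the next root.

In the end $a_i(0)=\pm1$, and the signs of the $a_i$ add up to zero both at $u=0$ and at $u=4$. So the entries can be arranged in pairs with opposite signs at both points. Each pair has the form $\operatorname{diag}(P,-P')$, with $P(0)=P'(0)=1$ and $P(4)P'(4)>0$. Multiply $P$ and $P'$ by
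\[
1+\tfrac14\big(P(4)P'(4)-1\big)u\qquad\text{and}\qquad1+\tfrac14\big(P(4)^2-1\big)u,
\]
respectively. These are integer polynomials, positive on $[0,4]$. Now $P(4)=P'(4)$, so $\delta^2=u(u-4)$ divides $P-P'$. Replace the basis $e,e'$ of the pair by $e,(e+e')/\delta$. The form $\delta\operatorname{diag}(P,-P')$ gets the matrix
\[
\begin{pmatrix}\delta P&P\\-P&(P'-P)/\delta\end{pmatrix},
\]
which has entries in $\Lambda$ and unit determinant $PP'$. Theorem \ref{realize} now gives rotants with $w(K_1)-w(K_2)=[X]$. Tying $K\,\#-K_1$ into the stator gives (i).
\end{proof}

For example, let $X$ consist of $N/2$ blocks $\operatorname{diag}(1,-1-l\delta^2)$, where $l$ is a positive integer. The signatures of the resulting knots differ by $N$ at all but finitely many $\omega$ with $4l(\operatorname{Im}\omega)^2>1$. So one pair of knots can attain the bound on an arbitrarily large proportion of the circle.

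\section{Counterexamples for unoriented rotors}

The signature of a knot does not depend on its orientation. It is therefore natural to consider rotors whose symmetry neither preserves nor reverses the orientation of the knot. For these, $\sigma_{-1}$ is still invariant \cite[Theorem 3.1]{DIPY}. The next result shows that at other points the assumption of an oriented rotor in Theorem \ref{bound} cannot be dropped.

\begin{theorem}\label{unoriented}
Let $|\omega|=1$, $\omega\ne\pm1$. Consider all pairs of $n$-rotant knots, with no condition on orientations. If $n\le6$, then $|\Delta\sigma_\omega|\le2\lfloor(n-1)/2\rfloor$. If $n\ge7$, then $|\Delta\sigma_\omega|$ is unbounded.
\end{theorem}

\begin{proof}
Let $n\le6$, and let $a_i,b_i$ be the endpoints of $J_i$ in the counterclockwise order. The arcs of $R$ join $a_i$ to $b_{i+l}$ for a fixed $l$ \cite[proof of Theorem 2.1]{DIPY}. Put $o_i=1$ if $a_i$ is an input and $o_i=-1$ otherwise. There are $k$ and $\epsilon=\pm1$ such that $o_{k-i}=\epsilon o_i$ for all $i$. Indeed, one of the two signs occurs at most three times, and at most twice if $n\le5$. The set where it occurs is invariant under a reflection, unless $n=6$ and it is a dihedral image of $\{0,1,3\}$. The reflection $i\mapsto5-i$ takes $\{0,1,3\}$ to its complement. Hence the flype $d'$ exchanging $a_i$ with $b_{k-i+l}$ takes all inputs to inputs, or all inputs to outputs.

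There is a $d'$-invariant system of $n$ disjoint arcs on $\partial B$ joining inputs to outputs. To find it, pass to the sphere $\partial B/d'$, which has $n$ marked points and two branch points. If $d'$ preserves inputs, join the images of inputs to the images of outputs. Otherwise join the marked points in pairs, one pair at a time, passing a branch point on the side for which the lifts join inputs to outputs. If $n$ is odd, join the last point to a branch point.

After a $d'$-equivariant isotopy these arcs lie on the equator, and we use them in place of $J$. Lemmas \ref{surface} and \ref{split} and the splitting \eqref{schur} then apply, without the $\phi$-symmetry, to $F\cup F_S$ and $\pm d'(F)\cup F_S$. Here $\rho$ is the permutation of the arcs induced by $d'$, and $Q'$ is $\rho^*Q$ or $\rho^*\bar Q$ according to the sign. The operation $Q\mapsto Q'$ preserves the signature of complex Hermitian forms and sends $D=Q'-Q$ to $-D$. So $D$ has signature zero. As $\dim M=n-1$, it vanishes on a subspace of codimension at most $\lfloor(n-1)/2\rfloor$. The proof of Theorem \ref{bound}, in which $h_0$ is nonsingular for small $\lambda\neq0$, now gives the bound.

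Let $n\ge7$. Take the crossingless rotor whose $i$th arc is parallel to $J_i$. Put $o_i=-1$ for $i\in\{0,1,3\}$ and $o_i=1$ otherwise, and put $o'_i=o_{-i}$. Orient the $i$th arc counterclockwise if $o_i=1$ and clockwise if $o_i=-1$. Complete this tangle to an oriented unknot. Join small meridian disks of arcs $0,1,2,4$ by thin bands, so that the resulting disk meets each of the four arcs positively when they all run counterclockwise. By general position, its $n$ images under the powers of $\phi$ can be taken disjoint. Tie a knot $C$, with zero framing, into the strands passing through each of these disks.

We get a knot $K_1$ containing an $n$-rotor. Both $K_1$ and its rotant $K_2$ arise from the same unknot by $n$ satellite operations with companion $C$. Up to sign, the winding numbers are
\[
l_k=o_k+o_{k+1}+o_{k+2}+o_{k+4}\qquad\text{and}\qquad l'_k=o'_k+o'_{k+1}+o'_{k+2}+o'_{k+4},
\]
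respectively. A satellite operation with winding number $l$ adds $\sigma_{\omega^l}(C)$ to $\sigma_\omega$ \cite{Li1}. Hence
\begin{equation}\label{sat}
\Delta\sigma_\omega=\sum_k\sigma_{\omega^{l'_k}}(C)-\sum_k\sigma_{\omega^{l_k}}(C).
\end{equation}
We use this only when the Alexander polynomial of $C$ is nonzero at all these powers of $\omega$. Both sides are then locally constant, so the formula for roots of unity suffices.

Write $\omega=\cos\vartheta+\sqrt{-1}\,\sin\vartheta$ and $o_i=1-2\chi_i$. Then $\omega^{o_i}=\cos\vartheta+\sqrt{-1}\,o_i\sin\vartheta$. Expand $\sum_k\operatorname{Re}\omega^{l_k}$ in the $\chi_i$. The terms of degree at most two are unchanged by the reflection $i\mapsto-i$, and those of degree four vanish. The terms of degree three give $-8\sin^4\vartheta$ times the number of translates of $\{0,1,2,4\}$ containing $\{0,1,3\}$. The triples in $\{0,1,2,4\}$ have the cyclic gap sequences
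\[
(1,1,n-2),\quad(1,3,n-4),\quad(2,2,n-4),\quad(1,2,n-3).
\]
For $n\ge7$ the sequence $(1,2,n-3)$ of $\{0,1,3\}$ occurs once, and the sequence $(2,1,n-3)$ of its reflection does not occur. Therefore
\[
\sum_k\operatorname{Re}\omega^{l'_k}-\sum_k\operatorname{Re}\omega^{l_k}=8\sin^4\vartheta\ne0 .
\]

So the two lists of values of $u$, at the points $\omega^{l_k}$ and at the points $\omega^{l'_k}$, differ as multisets. There is thus an open interval in $(0,4)$, disjoint from both lists, above which they have different numbers of terms. Choose a polynomial of the form \eqref{step} whose positive root lies in this interval. Every integer polynomial in $u$ with constant term $1$ is the Alexander polynomial of a knot \cite{Se}; let $C$ be such a knot. By \eqref{liv}, its signature is $0$ below the root and is constant, equal to $\pm2$, above it. So \eqref{sat} is nonzero. Replacing $C$ by connected sums of its copies makes $|\Delta\sigma_\omega|$ arbitrarily large.
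\end{proof}

By Theorem \ref{sharp}, the bound in Theorem \ref{unoriented} is attained for $n=6$.

\end{document}
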